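\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}\newcommand{\sT}{\mathscr{T}}
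\newcommand{\sU}{\mathscr{U}}\newcommand{\sW}{\mathscr{W}}
\newcommand{\sHom}{\mathcal{H}om}\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}\newcommand{\sTor}{\mathcal{T}or}
\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Ext}{Ext}

\title{Derived categories of projectivizations in higher homological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projectivization formula of Jiang and Leung describes $D^b_{\rm coh}(\PP(\sG))$ when $\sG$ has homological dimension at most one. We give a formula with no hypothesis on homological dimension. It holds, in any characteristic, for every coherent sheaf of positive rank whose projectivization is integral and a local complete intersection over the base. In particular it covers all smooth irreducible projectivizations of positive rank over smooth varieties. For the proof, (i) we classify these sheaves, and (ii) we establish a blowup formula for Gorenstein centres of codimension three, in terms of the endomorphism algebra of Koszul homology. An example shows that the formula can fail without the local complete intersection condition.
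\end{abstract}

\maketitle

\section{Introduction}

Let $\sG$ be a coherent sheaf of rank $r\ge 1$ on an integral noetherian scheme $X$, and let $\pi\colon \PP(\sG)\to X$ be its projectivization. We study the derived category $D(\PP(\sG)):=D^b_{\rm coh}(\PP(\sG))$.

\subsection{Projectivization formula}
For locally free $\sG$, this category is made of $r$ copies of $D(X)$, by Orlov \cite{Or}. Jiang and Leung \cite[Thm.~3.4]{JL} asked what happens for other sheaves. For $X$ regular and $\sG$ of homological dimension $\le 1$, they proved
\begin{equation}\label{eq:JL}
D(\PP(\sG))=\big\langle D(\PP(\sExt^1(\sG,\sO_X))),\ D(X)(1),\dots,D(X)(r)\big\rangle
\end{equation}
under irreducibility and expected dimension conditions. Jiang \cite{J22} removed these conditions, and the regularity of $X$, by passing to derived projectivizations. Toda \cite{Tod} and Jiang \cite{J23} extended the formula to Grassmannians. All of these results require two-term resolutions.

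We drop this requirement, and keep only the following consequence of the hypotheses of \cite[Thm.~3.4]{JL}:
\begin{equation}\tag{$*$}\label{star}
\text{$\PP(\sG)$ is integral, and $\pi$ is a local complete intersection (lci) morphism.}
\end{equation}
For regular $X$, this says that $\PP(\sG)$ is an irreducible lci scheme. Under \eqref{star} the quotient $\pi^*\sG\to\sO(1)$ kills the torsion of $\sG$. Hence $\PP(\sG)=\PP(\sG/\mathrm{torsion})$, and it is no restriction to take $\sG$ torsion-free.

\begin{theoremstar}[Projectivization formula, Thm.~\ref{thm:main}]
Let $\sG$ be torsion-free and satisfy \eqref{star}. Let $Z_\alpha$ be the connected components of the locus where $\sG$ is not locally free. Then the homological dimension of $\sG$ along $Z_\alpha$ is a finite constant $h_\alpha$, and
$$D(\PP(\sG))=\big\langle \{\,h_\alpha \text{ copies of } \sD_\alpha\,\}_\alpha,\ D(X)(1),\dots,D(X)(r)\big\rangle .$$
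If $h_\alpha=1$, then $\sD_\alpha$ is the derived category of the derived projectivization of $\sG^\vee[1]$ over $Z_\alpha$. If $h_\alpha\ge2$, then $\sG$ is a twist of an ideal sheaf, and $\sD_\alpha=D(Z_\alpha,\sA_\alpha)$, where $\sA_\alpha$ is the endomorphism algebra of the Koszul homology of this ideal.
\end{theoremstar}

Both \eqref{eq:JL} (for $r\ge 1$) and Orlov's blowup formula are special cases. The first step of the proof shows that there is exactly one further case.

\begin{theoremstar}[Classification, Thm.~\ref{thm:class}]
If $\sG$ is torsion-free and satisfies \eqref{star}, then each stalk $\sG_x$ has homological dimension $\le1$, or is isomorphic to an ideal generated by a regular sequence, or is isomorphic to a Gorenstein ideal of grade three.
\end{theoremstar}

Together with a bound on the number of generators, this list characterizes \eqref{star}. The proof compares Chern numbers of the conormal bundle of $\PP(\sG)$ on different fibres, and uses Schur positivity to exclude all other ideals.

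\subsection{Blowups along Gorenstein subschemes of codimension three}
The second step treats the further case. The centre need not be a local complete intersection, and need not have a global Pfaffian presentation.

\begin{theoremstar}[Blowup formula, Thm.~\ref{thm:gor}]
Let $Z\subset X$ be defined by a Gorenstein ideal $\sI$ of grade three, such that $\sI_x$ is generated by at most $\depth\sO_{X,x}$ elements for each $x\in Z$. Let $\sA$ be the endomorphism algebra of the Koszul homology of $\sI$. Then
$$D(\Bl_ZX)=\big\langle D(Z,\sA),\ D(Z,\sA),\ D(X)\big\rangle.$$
\end{theoremstar}

When $X$ and $\Bl_ZX$ are regular, $\sA$ is a noncommutative crepant resolution of $Z$ (Cor.~\ref{cor:nccr}). In \S\ref{sec:prym} we apply the formula to divisors on \'etale double covers of curves.

\subsection{Limits of the formula}
One would like to assume only that $\PP(\sG)$ is integral. The resulting statement is false, already for a monomial ideal on $\mathbb A^4$ (Prop.~\ref{prop:counter}). In the other direction, integrality is not needed if $r\ge2$ (Rmk.~\ref{rmk:r2}). We obtain nothing new in rank zero, and we do not classify reducible lci projectivizations in rank one.

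\subsection{Related works}
Sheaves with smooth projectivization were studied by Ballico and Wi\'sniewski \cite{BW}, and symmetric algebras that are complete intersections by Avramov \cite{Av}. The case $r\ge2$ of the classification is elementary and may be known to experts; its substance lies in rank one.

The Koszul homology of a grade three Gorenstein ideal is Cohen--Macaulay by Huneke \cite{Hu82}, and was computed by Sam and Weyman \cite{SW}. Our maps $\theta_i$ in \S\ref{sec:sheaves} are close to their presentation matrices. In characteristic zero, noncommutative resolutions of generic Pfaffian varieties were constructed by Kuznetsov \cite{Kuz} in special cases and by \v{S}penko and Van den Bergh \cite{SV} in general. Their duality was studied by Rennemo and Segal \cite{RS}. The works \cite{SV,RS} suggested the shape of our blowup formula, but the proof does not use them. We expect $\sA$ to be Morita equivalent to the algebra of \cite{SV} in the generic case; we do not prove this.

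\subsection{Conventions}
Throughout, $X$ is an integral noetherian separated scheme, and $\sG$ is a quotient of a vector bundle. The latter is automatic if $X$ is regular or quasi-projective. No base field is needed. We write $Y=\PP(\sG)=\Proj\Sym\sG$, $\mu(x)=\dim\sG\otimes k(x)$, and $D(X)(k)=\LL\pi^*D(X)\otimes\sO(k)$. For a coherent $\sO_Z$-algebra $\sA$, $D(Z,\sA)$ is the bounded derived category of coherent right $\sA$-modules. Degrees and Tor-amplitudes are cohomological. On a projective bundle $q\colon\PP(V)\to X$ we set
$$\sU=\ker(q^*V\to\sO(1))=\Omega_q(1),\qquad \sQ=\sU^\vee .$$

\section{Preparation: known formulae, depth and Chern classes}

\subsection{Semiorthogonal decompositions}
We use two known decompositions.

\begin{theorem}[Jiang \cite{J22}; see also the case $d=1$ of \cite{J23}]\label{thm:J}
Let $\sE$ be a perfect complex on $X$ of Tor-amplitude in $[-1,0]$ and rank $r\ge0$. For the derived projectivizations,
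$$D(\PP(\sE))=\langle D(\PP(\sE^\vee[1])),D(X)(1),\dots,D(X)(r)\rangle.$$
\end{theorem}

\begin{theorem}[Orlov \cite{Or}; Bergh--Schn\"urer {\cite[Thm.~C]{BS}}]\label{thm:O}
Let $Z\subset X$ be a regular immersion of codimension $g$. Then
$D(\Bl_ZX)=\langle g-1 \text{ copies of } D(Z),\ \LL\pi^*D(X)\rangle$.
\end{theorem}

We also use Beilinson's resolution of the diagonal \cite{Bei}. For $V$ of rank $n+1$ and $\sF\in D(\PP(V))$, it builds $\sF$ functorially from the objects $q^*\RR q_*(\wedge^a\sU\otimes\sF)(-a)[a]$, $0\le a\le n$. If $\sF$ is a sheaf and all $\RR q_*(\wedge^a\sU\otimes\sF)$ lie in degree zero, this gives an exact sequence
\begin{equation}\label{eq:Bei}
0\to q^*q_*(\wedge^n\sU\otimes\sF)(-n)\to\dots\to q^*q_*(\sU\otimes\sF)(-1)\to q^*q_*\sF\to\sF\to0 .
\end{equation}

\subsection{Depth and Gorenstein ideals}
The following is a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

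\begin{lemma}\label{lem:acyclic}
Let $C$ be a perfect complex on $X$ with Tor-amplitude in $[a,a+l]$. If $\depth\sO_{X,x}>l$ at every point $x$ of the support of $C$, then $C=0$.
\end{lemma}

\begin{proof}
Otherwise, localize at a generic point $x$ of the support. The cohomology of $C$ then has finite length, so $\RR\Gamma_xC=C$. The left side lies in degrees $\ge a+\depth\sO_{X,x}$, and the right side in degrees $\le a+l$. This is a contradiction.
\end{proof}

An ideal $I$ of grade three in a noetherian local ring $R$ is \emph{Gorenstein} if the minimal free resolution of $R/I$ has length three and its last term has rank one.

\begin{theorem}[Buchsbaum--Eisenbud {\cite[Thm.~2.1]{BE}}]\label{thm:BE}
Every Gorenstein ideal $I$ of grade three has a minimal resolution
$$0\to R\to V^\vee\xrightarrow{\ \sigma\ }V\xrightarrow{\ f\ }I\to0,$$
where $V=R^{2m+1}$, $\sigma\in\wedge^2V$, and $f\in\wedge^{2m}V\simeq V^\vee$ is the divided power $\sigma^{(m)}$, that is, the vector of Pfaffians. Conversely, if the entries of $f=\sigma^{(m)}$ generate an ideal $I$ of grade three, then this sequence is exact and $I$ is Gorenstein.
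\end{theorem}

\subsection{Globally generated bundles}
In this subsection the base is an algebraically closed field. We regard Chern classes on $\PP^n$ as integers, and write $t$ for the hyperplane class.

\begin{lemma}\label{lem:c1}
A globally generated bundle $\sM$ of rank $n$ on $\PP^n$, $n\ge2$, with $c_1=c_2=1$ is isomorphic to $\sQ$.
\end{lemma}

\begin{proof}
The classifying map embeds $\PP^n$ in a Grassmannian as a linear space for the Pl\"ucker embedding. The subspaces parametrized by such a linear space either contain a fixed subspace of one dimension less, or lie in a fixed subspace of one dimension more. So $\sM$ is the sum of a trivial bundle with $\sQ$ or with $\sO(1)$. The second case has $c_2=0$.
\end{proof}

\begin{lemma}\label{lem:Catalan}
If $g\ge4$, no globally generated bundle $\sM$ on $\PP^g$ satisfies
$$c(\sM)\equiv(1+t)^g/(1+2t)\pmod{t^g}.$$
\end{lemma}

\begin{proof}
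Suppose $\sM$ exists. Let $s_g$ be the coefficient of $t^g$ in $1/c(\sM^\vee)$. The numbers $c_g$, $s_g$ and $c_1c_{g-1}-c_g$ are Schur polynomials in the Chern classes of $\sM$. They are pulled back from Schubert classes, hence nonnegative \cite[Ex.~12.1.7]{Ful}.

The coefficients of $t$, $t^{g-1}$ and $t^g$ in $(1+t)^g/(1+2t)$ are $g-2$, $(1-(-1)^g)/2$ and $(-1)^g$. Hence
$$c(\sM^\vee)=\frac{(1-t)^g}{1-2t}+\big((-1)^gc_g-1\big)t^g .$$
The coefficient of $t^g$ in $(1-2t)/(1-t)^g$ is $\binom{2g-1}{g}-2\binom{2g-2}{g-1}=-\kappa$, where $\kappa=\frac1g\binom{2g-2}{g-1}$ is a Catalan number. Therefore
$$s_g+(-1)^gc_g=1-\kappa .$$
For even $g$ this gives $\kappa\le1$. For odd $g$ it gives $\kappa-1\le c_g\le c_1c_{g-1}=g-2$. Both are impossible, since $\kappa\ge2^{g-2}>g-1$.
\end{proof}

\section{Classification of lci projectivizations}

Let $Z=\{x\in X\mid\mu(x)>r\}$ be the locus where $\sG$ is not locally free.

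\begin{theorem}\label{thm:class}
Let $\sG$ be torsion-free of rank $r\ge1$. Then \eqref{star} holds if and only if, for each $x\in Z$, we have $\mu(x)-r<\depth\sO_{X,x}$ and one of the following is true:
\begin{enumerate}
\item[(I)] $\sG_x$ has homological dimension one;
\item[(II)] $\sG_x$ is isomorphic to a Gorenstein ideal of grade three;
\item[(III)] $\sG_x$ is isomorphic to an ideal generated by a regular sequence of length $\ge4$.
\end{enumerate}
In this case the homological dimension of $\sG_x$ is locally constant on $Z$. If moreover $r=1$, then $\sG\simeq\sI\otimes\sL$ for a line bundle $\sL$ and an ideal sheaf $\sI$ with zero set $Z$, and $Y$ is the blowup of $\sI$.
\end{theorem}

For the next three lemmas, we assume only that $\pi$ is lci and $r\ge1$. Fix $x\in X$, and put $R=\sO_{X,x}$, $k=k(x)$ and $n=\mu(x)-1$. Choose an exact sequence $0\to K\to V\to\sG_x\to0$ with $V=R^{n+1}$. Then $Y_R\subset\PP(V)$ is a regular immersion, whose ideal $\sJ$ is generated by the linear forms in $K$. It contains the whole closed fibre $F_x=\PP^n_k$.

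Since $Y_R$ is proper over $R$ with connected closed fibre, it is connected. So its codimension is constant, and the generic fibre shows that it equals $s:=n+1-r$. Thus
$$\sM_x:=\sJ(1)|_{F_x}$$
is a vector bundle of rank $s$ on $\PP^n_k$, \emph{globally generated} by $K$. We denote its Chern numbers by $c_i(x)$, for $i\le n$.

\begin{lemma}\label{lem:spec}
If $x'$ specializes to $x$, then $c_i(x')=c_i(x)$ for all $i\le n':=\mu(x')-1$.
\end{lemma}

\begin{proof}
Consider the bundle $\mathscr N=(\sJ/\sJ^2)(1)$ on $Y_R$. Over $\sO_{X,x'}$ we can write $V=V'\oplus\sO^{n-n'}$, with the second summand mapping to zero in $\sG$. The conormal sequence of $Y\subset\PP(V')\subset\PP(V)$ shows that $\mathscr N|_{F_{x'}}$ is an extension of $\sM_{x'}$ by a trivial bundle.

Choose a discrete valuation ring $A$ and a map $\Spec A\to X$ that sends the generic point to $x'$ and the closed point to $x$. The quotient of $\sG\otimes A$ by its torsion is free of rank $n'+1$, so it defines a map $\PP^{n'}_A\to Y_R$. Up to field extensions, its generic fibre is $F_{x'}$ and its closed fibre is a linear subspace of $F_x$. The pullback of $\mathscr N$ has the same Chern numbers on both fibres.
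\end{proof}

\begin{lemma}\label{lem:hd1}
If $n\ge1$ and $c_1(x)=0$, then $K$ is free of rank $s$.
\end{lemma}

\begin{proof}
Choose $\ell_1,\dots,\ell_s\in K$ that form a basis of $\sM_x$ at the generic point of $F_x$. Their wedge product is a nonzero section of $\det\sM_x\simeq\sO$, so they form a basis everywhere. By Nakayama's lemma and properness, they generate $\sJ(1)$ on $\PP(V)$. Hence their Koszul complex resolves $\sJ(1)$. Its terms are sums of copies of $\sO(1-p)$, $1\le p\le s\le n$, and these have no cohomology for $p\ge2$. So $\ell_1,\dots,\ell_s$ is a basis of $H^0(\sJ(1))$, which contains $K$.
\end{proof}

\begin{lemma}\label{lem:hd2}
Suppose that $\sG$ is torsion-free of rank one, $n\ge2$, and $c_1(x)=c_2(x)=1$. Then $\sG_x$ has a minimal free resolution $0\to R^b\to R^{a}\to V\to\sG_x\to0$ with $b\le1$.
\end{lemma}

\begin{proof}
Let $C=\RR\Gamma(Y_R,\sO(1))$, a perfect complex of $R$-modules. Since $F_x\subset Y_R$, we have $\sTor_p^R(\sO_{Y_R},k)=\wedge^p(\sJ|_{F_x})$. So there is a spectral sequence
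$$H^j\big(F_x,(\wedge^p\sM_x)(1-p)\big)\ \Longrightarrow\ H^{j-p}(C\otimes^{\LL}k).$$
Over $\bar k$, Lem.~\ref{lem:c1} gives $(\wedge^p\sM_x)(1-p)\simeq\Omega^{n-p}(n-2p+2)$. By Bott's formula, the only nonzero terms occur for $(p,j)=(0,0)$ and $(1,0)$, each of dimension $n+1$, and for $2p=n+2$, $j=p-2$, of dimension one.

So the minimal model of $C$ lies in degrees $[-2,0]$. Its rank is at most $1$ in degree $-2$, and at most $n+1$ in degree $0$. As $C$ has no negative cohomology, it is a module. The composite $V\otimes k\to C\otimes k\to H^0(F_x,\sO(1))$ is bijective, so $V\to C$ is surjective. Thus $\sG_x\to C$ is surjective. It is generically an isomorphism and $\sG_x$ is torsion-free, so it is also injective.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:class}]
Assume \eqref{star}. Let $x\in Z$, and let $\eta$ be the generic point of $F_x$. The ring $\sO_{\PP(V),\eta}$ has the same depth as $R$. Its quotient $\sO_{Y,\eta}$ by a regular sequence of length $s=\mu(x)-r$ is a domain and not a field. Hence $\mu(x)-r<\depth R$.

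If $r\ge2$, we apply Lem.~\ref{lem:spec} to the generic point $x'$ of $X$. There $n'\ge1$ and $\sM_{x'}=0$. So $c_1(x)=0$, and (I) holds by Lem.~\ref{lem:hd1}.

Now let $r=1$. The line bundle $\sL=\det\RR\pi_*\sO(1)$ agrees with $\sG$ outside $Z$, and $X$ has depth $\ge2$ along $Z$. So this identification extends to an embedding $\sG\subset\sL$. Write its image as $\sI\otimes\sL$. The zero set of $\sI$ is $Z$, and $Y=\PP(\sI)$ is the blowup of $\sI$ because it is integral.

Let $z$ be a generic point of $Z$, and $g=\mu(z)\ge2$. The ideal $\sI_z$ is primary to the maximal ideal and has $g\le\depth\sO_{X,z}$ generators. So these form a regular sequence $f$. Over $\sO_{X,z}$, the scheme $Y$ is then the zero locus of the section of $\sQ$ induced by $f$. Therefore $\sM_z=\sU(1)$ on $\PP^{g-1}$. By Lem.~\ref{lem:spec}, every specialization $x$ of $z$ satisfies
\begin{equation}\label{eq:chern}
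c(\sM_x)\equiv(1+t)^g/(1+2t)\pmod{t^g}.
\end{equation}
In particular $c_1(x)=g-2$, so $g$ is constant on each connected component of $Z$. On such a component, $\depth\sO_{X,x}\ge\mu(x)\ge g$ at all points, and $\sI_x$ has grade $g$. There are three cases.
\begin{itemize}
\item If $g=2$, then $c_1(x)=0$, and (I) holds by Lem.~\ref{lem:hd1}.
\item If $g=3$, then $c_1(x)=c_2(x)=1$. Since $R/\sI_x$ has homological dimension at least $3$, we have $b=1$ in Lem.~\ref{lem:hd2}. This is (II).
\item If $g\ge4$, then \eqref{eq:chern} and Lem.~\ref{lem:Catalan} show that $F_x$ contains no linear $\PP^g$. So $\mu(x)=g$, which gives (III).
\end{itemize}
In each case the homological dimension of $\sG_x$ is $g-1$.

Conversely, assume that the conditions on stalks hold. Locally on $X$, the scheme $Y$ is the zero locus of a section of a bundle of rank $s=n+1-r$ on $P=\PP^n_X$. This bundle is $\sO(1)^{\oplus s}$ in case (I) and $\sQ$ in case (III). In case (II) it is $\sU(1)$, and the section is the image of $\sigma$ under $\wedge^2V\to\sU(1)$. For a point $y\in Y$ over $x'\in X$, we have
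$$\depth\sO_{P,y}\ge\depth\sO_{X,x'}+n+1-\mu(x')\ge s,$$
and the last inequality is strict if $x'\in Z$. So the section is regular, and $Y$ has no associated point over $Z$. Since $Y$ is a projective bundle over $X\setminus Z$, it is integral.
\end{proof}

\begin{remark}\label{rmk:r2}
For $r\ge2$, the argument for (I) used neither integrality of $Y$ nor torsion-freeness of $\sG$. So in this range the lci condition alone forces homological dimension $\le1$. The derived projectivization is then classical, and Thm.~\ref{thm:J} describes $D(Y)$.
\end{remark}

\section{Gorenstein subschemes of codimension three}

In this section $\sG=\sI$ is the ideal of a subscheme $Z\subset X$. We assume, for each $x\in Z$, that $\sI_x$ is Gorenstein of grade three and $\mu(x)\le\depth\sO_{X,x}$. By Thm.~\ref{thm:class}, $Y=\PP(\sI)=\Bl_ZX$ satisfies \eqref{star}. Its exceptional divisor $E$ has $\sO(E)=\sO(-1)$. Put
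$$\Sigma=\{x\in Z\mid\mu(x)>3\},\qquad X^\circ=X\setminus\Sigma .$$
Since $\mu(x)$ is odd, $X$ \emph{has depth at least five along} $\Sigma$.

Choose a surjection $f\colon V\to\sI$ from a vector bundle, on a neighbourhood of $Z$. Let $\sH_i$ be the homology sheaves of the Koszul complex $(\wedge^\bullet V,f)$, and put
$$\sH=\bigoplus\nolimits_i\sH_i,\qquad\sA=\sEnd_{\sO_Z}(\sH).$$
For a coherent sheaf $M$ on $X$, let $\tau(M)\subset\sI\otimes M$ be the subsheaf of sections supported on $\Sigma$. Using the tautological map $\pi^*\sI(-1)\to\sO_Y$, define
$$\TT(M)=\coker\big(\pi^*\tau(M)(-1)\to\pi^*M\big).$$
Here pullbacks are underived. As $\TT$ is an $\sO_X$-linear functor, $\sA$ acts on the left on $\sT:=\TT(\sH)$.

\begin{theorem}\label{thm:gor}
The $\sO_X$-modules $\sH$ and $\sA$ have homological dimension three. The functors $\LL\pi^*\colon D(X)\to D(Y)$ and
$$\Phi_k\colon D(Z,\sA)\to D(Y),\qquad M\mapsto\pi^{-1}M\otimes^{\LL}_{\pi^{-1}\sA}\sT(k),\qquad k\in\ZZ,$$
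are fully faithful, and there is a semiorthogonal decomposition
$$D(Y)=\big\langle\Phi_{-2}D(Z,\sA),\ \Phi_{-1}D(Z,\sA),\ \LL\pi^*D(X)\big\rangle .$$
\end{theorem}

The theorem reduces to local statements about $\sT$, which we prove first. Near a point of $Z$, the surjection $f$ is the sum of a minimal one and a zero map. The zero map only replaces $\sH$ and $\sT$ by sums of copies of themselves. So in \S\S\ref{sec:amp}--\ref{sec:ext} we assume that $X$ is affine, and that $V=\sO_X^{2m+1}$, $\sigma$ and $f=\sigma^{(m)}$ give a resolution as in Thm.~\ref{thm:BE}.

\subsection{A bound on Tor-amplitude}\label{sec:amp}
The subscheme $Y\subset P=\PP(V)$ is the zero locus of a regular section of $\sU(1)$. Since $\det\sU=\sO(-1)$, we have
\begin{equation}\label{eq:dual}
\wedge^a\sU\simeq\wedge^{2m-a}\sQ\otimes\sO(-1),\qquad\pi^!\sO_X\simeq\sO(-2).
\end{equation}

\begin{lemma}\label{lem:amp}
Let $\sB$ be a direct sum of bundles $\wedge^a\sQ\otimes\wedge^b\sQ$ on $Y$. For $t=1,2$, the perfect complex $\RR\pi_*\sB(-t)$ has Tor-amplitude in $[t-3,t-1]$.
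\end{lemma}

\begin{proof}
On $P$, the bundle $\wedge^a\sQ$ has a resolution with terms $\wedge^{a-j}V^\vee\otimes\sO(-j)$ in degree $-j$. The Koszul resolution of $\sO_Y$ has terms $\wedge^p\sQ\otimes\sO(-p)$ in degree $-p$. So $\sB$ is an iterated extension in $D(P)$ of objects $\sO_P(-j)[j]$, $j\ge0$.

For $t\ge1$, the complex $\RR q_*\sO_P(-j-t)[j]$ is zero unless $j+t\ge2m+1$. In that case it lies in degree $2m-j\le t-1$. So $\RR\pi_*\sB(-t)$ lies in degrees $\le t-1$, for every $t\ge1$.

By \eqref{eq:dual}, $\sB^\vee=\sB'(-2)$ with $\sB'$ of the same form as $\sB$. Grothendieck duality gives $(\RR\pi_*\sB(-t))^\vee\simeq\RR\pi_*\sB'(t-4)$. For $t=1,2$ this lies in degrees $\le3-t$, by the previous paragraph.
\end{proof}

\subsection{The sheaves $\sT_i$}\label{sec:sheaves}
The sequence $0\to\wedge^2\sU\to\wedge^2V\to\sU(1)\to0$ shows that, on $Y$, the form $\sigma$ comes from a section $\omega$ of $\wedge^2\sU$. Its Pfaffian $e=\omega^{(m)}$ is a section of $\sO(-1)$. The pullback of $f$ is the composite $V\to\sO(1)\xrightarrow{e}\sO_Y$, so $e$ is an equation of $E$.

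Put $\exp\omega=\sum_j\omega^{(j)}$. Define a bilinear form on $\wedge^\bullet\sU$, with values in $\wedge^{2m}\sU=\sO(-1)$, by
$$b(u,v)=\text{the component of degree $2m$ of }\ \exp\omega\wedge u\wedge v .$$
For $0\le i\le2m$, let $\sW_i=\wedge^i\sU\oplus\wedge^{i-2}\sU\oplus\cdots$. The restriction of $b$ to $\sW_i$ gives a map $\theta_i$, and we set
$$\sT_i=\coker\big(\theta_i\colon\sW_i(1)\to\sW_i^\vee\big).$$
For instance $\sT_0=\sO_E$. By \eqref{eq:dual}, both $\sW_i(1)$ and $\sW_i^\vee$ are sums of exterior powers of $\sQ$. The summand $\wedge^i\sQ\subset\sW_i^\vee$ gives a map $\rho_i\colon\wedge^i\sQ\to\sT_i$.

Over $X^\circ$, the ideal $\sI$ is locally generated by a regular sequence, and $p\colon E\to Z$ is a $\PP^2$-bundle. There the image of $\sigma|_Z$ is the subbundle $S=\ker(V|_Z\to\sI/\sI^2)$, and $\sigma$ induces $S^\vee\simeq S$. We have an exact sequence $0\to p^*S\to\sU|_E\to\Omega_p(1)\to0$, and $\RR p_*\Omega^j_p(j)=0$ for $j=1,2$. Hence
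\begin{equation}\label{eq:push}
\RR p_*(\wedge^a\sU|_E)=\wedge^aS\qquad\text{over }X^\circ .
\end{equation}

\begin{lemma}\label{lem:T}
The map $\theta_i$ is injective. Over $X^\circ$ we have $\sT_i\simeq p^*\wedge^iS^\vee$, and $\rho_i$ is the natural surjection.
\end{lemma}

\begin{proof}
Near a point of $Y$ over $X^\circ$, the form $\omega$ has rank at least $2m-2$. So $\sU$ has a local basis $\xi_1,\eta_1,\dots,\xi_m,\eta_m$ with
$$\omega=\beta_1+\dots+\beta_{m-1}+e\beta_m,\qquad\beta_a=\xi_a\wedge\eta_a .$$
On $E$, the first $2m-2$ basis vectors span $p^*S$. Up to signs, $b$ is the tensor product of the analogous forms on the algebras $\wedge^\bullet\langle\xi_a,\eta_a\rangle$.

For $a<m$, this algebra is the orthogonal sum of $\langle1\rangle$, $\langle\xi_a,\eta_a\rangle$ and $\langle\beta_a-1\rangle$, and the form is unimodular on each summand. Give these summands degrees $0,1,2$. Let $N_j$ be the part of degree $j$ of the tensor product over all $a<m$. The $N_j$ are orthogonal and unimodular.

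For $a=m$, the form is unimodular on $\langle\xi_m,\eta_m\rangle$. On $\langle1,\beta_m\rangle$ its matrix is $\left(\begin{smallmatrix}e&1\\1&0\end{smallmatrix}\right)$, which is also unimodular. We obtain an orthogonal decomposition
$$\sW_i=N_i\ \oplus\ \bigoplus_{j\ge0}N_{i-1-2j}\otimes\langle\xi_m,\eta_m\rangle\ \oplus\ \bigoplus_{j\ge0}N_{i-2-2j}\otimes\langle1,\beta_m\rangle .$$
On the first summand $b$ is $e$ times a unimodular form, and on the others it is unimodular. Thus $\sT_i\simeq N_i^\vee|_E$. The projection $\sW_i\to\wedge^i\sU$ maps $N_i|_E$ isomorphically onto $p^*\wedge^iS$, which proves the second claim. Finally, $\theta_i$ is generically bijective and $Y$ is integral, so $\theta_i$ is injective.
\end{proof}

\subsection{Computation of Ext sheaves}\label{sec:ext}

\begin{lemma}\label{lem:van}
The following hold for all $a,i,j$.
\begin{enumerate}
\item $\RR\pi_*\sO_Y=\sO_X$.
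\item $\RR\pi_*(\wedge^a\sU\otimes\sT_j)$ is a sheaf of homological dimension $\le3$.
\item $\RR\pi_*\sT_j(-1)=\RR\pi_*\sT_j(-2)=0$, and $\RR\pi_*\RR\sHom(\sT_i,\sT_j(-1))=0$.
\item $\rho_i$ induces an isomorphism $\RR\pi_*\RR\sHom(\sT_i,\sT_j)\simeq\pi_*(\wedge^i\sU\otimes\sT_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:dual}, Lem.~\ref{lem:amp}, and the two-term resolutions of the $\sT_i$. The letter $\sB$ stands for any bundle as in Lem.~\ref{lem:amp}.

(1) The bundle $\sO_Y$ has the form $\sB(-1)$. So the cone of $\sO_X\to\RR\pi_*\sO_Y$ has Tor-amplitude in $[-2,0]$. It is supported on $Z$, where the depth is at least three. By Lem.~\ref{lem:acyclic} it vanishes.

(2) The sheaf $\wedge^a\sU\otimes\sT_j$ is resolved by terms $\sB(-1)$ in degrees $-1,0$. So its direct image has Tor-amplitude in $[-3,0]$. It also lies in degrees $\ge0$.

(3) and (4). These hold over $X^\circ$. Indeed, for vector bundles $A,B$ on $Z\cap X^\circ$, the complex $\RR\sHom_Y(p^*A,p^*B)$ has cohomology $p^*(A^\vee\otimes B)$ in degree $0$ and $p^*(A^\vee\otimes B)(-1)$ in degree $1$. Now use Lem.~\ref{lem:T}, \eqref{eq:push}, and the vanishing of $\RR p_*\sO(-1)$ and $\RR p_*\sO(-2)$.

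So the complexes in (3), and the cone of the map in (4), are supported on $\Sigma$. The depth there is at least five. By Lem.~\ref{lem:acyclic}, it suffices to show that each has Tor-amplitude in an interval of length at most four.

For $\RR\pi_*\sT_j(-t)$, $t=1,2$, the interval is $[t-4,t-1]$. For $u=0,1$, the complex $\RR\sHom(\sT_i,\sT_j(-u))$ has terms $\sB(-1-u)$ in degrees $-1,0,1$. So its direct image has Tor-amplitude in $[u-3,u+1]$. The case $u=1$ proves (3). By the case $u=0$ and (2), the cone in (4) has Tor-amplitude in $[-4,0]$.
\end{proof}

\begin{proposition}\label{prop:local}
We have $\sT\simeq\bigoplus_{i=0}^{2m}\sT_i$, and the action map $\sA\to\RR\pi_*\RR\sHom(\sT,\sT)$ is an isomorphism. The sheaves $\sH$ and $\sA$ have homological dimension three over $\sO_X$, and $\sT$ has finite flat dimension over $\pi^{-1}\sA$.
\end{proposition}

\begin{proof}
Call a coherent sheaf on $X$ \emph{$\Sigma$-closed} if it is the direct image of its restriction to $X^\circ$. A sheaf of homological dimension $\le3$ has depth $\ge2$ along $\Sigma$, so it is $\Sigma$-closed. If $M$ is $\Sigma$-closed, then so is $\sHom(N,M)$ for any coherent $N$.

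The pullback to $Y$ of the Koszul complex of $f$ has homology sheaves $\wedge^i\sU|_E=\wedge^i\sU\otimes\sT_0$. By Lem.~\ref{lem:van}(1),(2) and the projection formula, $\sH_i\simeq\pi_*(\wedge^i\sU\otimes\sT_0)$. This sheaf has homological dimension $\le3$, and restricts to $\wedge^iS$ on $X^\circ$. The sheaf $M_i:=\pi_*\sT_i$ also has homological dimension $\le3$, and restricts to $\wedge^iS^\vee\simeq\wedge^iS$. Both are $\Sigma$-closed, so $M_i\simeq\sH_i$.

Next, let $K_i=\pi_*(\sU\otimes\sT_i)\subset V\otimes M_i$. Over $X^\circ$ it equals $S\otimes M_i$, which is the kernel of $V\otimes M_i\to\sI\otimes M_i$. Both $K_i$ and $V\otimes M_i$ are $\Sigma$-closed, so $K_i$ is the preimage of $\tau(M_i)$. By Lem.~\ref{lem:van}(2), the sequence \eqref{eq:Bei} is exact for $\sF=\sT_i$. Restricting its last terms to $Y$, we get
$$\sT_i=\coker\big(\pi^*K_i(-1)\to\pi^*M_i\big)=\TT(M_i).$$
Hence $\sT\simeq\bigoplus_i\sT_i$, and the natural map $\sH\to\pi_*\sT$ is an isomorphism.

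By Lem.~\ref{lem:van}(2),(4), the complex $\RR\pi_*\RR\sHom(\sT,\sT)$ is a sheaf of homological dimension $\le3$. The action map from $\sA$ is an isomorphism over $X^\circ$, and both sides are $\Sigma$-closed. So it is an isomorphism. The homological dimensions of $\sH$ and $\sA$ are exactly three, since their support $Z$ has grade three.

Finally, $\pi_*(\wedge^a\sU\otimes\sT)\simeq\pi_*\sHom(\sT_a,\sT)$ is a direct summand of $\sA$ as a left $\sA$-module. Since $q$ is flat, \eqref{eq:Bei} for $\sF=\sT$ is a finite resolution by $\sA$-flat sheaves.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:gor}}
We return to a general $X$. On unbounded derived categories with quasi-coherent cohomology, $\Phi_k$ has the right adjoint $\Psi_k=\RR\pi_*\RR\sHom(\sT(k),-)$. The sheaf $\sT$ is perfect on $Y$ and has finite flat dimension over $\sA$. So both functors commute with direct sums and preserve bounded coherent complexes. They also commute with restriction to open subsets of $X$. The same holds for $\LL\pi^*$ and $\RR\pi_*$.

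Locally on $X$, the unbounded derived categories of $\sA$ and $\sO_X$ are generated by $\sA$ and $\sO_X$. Hence Prop.~\ref{prop:local} and Lem.~\ref{lem:van} show that the units $\mathrm{id}\to\Psi_k\Phi_k$ and $\mathrm{id}\to\RR\pi_*\LL\pi^*$ are isomorphisms, and that
$$\Psi_{-1}\Phi_{-2}=0,\qquad\RR\pi_*\Phi_{-1}=\RR\pi_*\Phi_{-2}=0 .$$
So the functors are fully faithful, and the three subcategories are right admissible and semiorthogonal.

It remains to show that an object $G\in D(Y)$ with $\RR\pi_*G=0$ and $\Psi_{-1}G=\Psi_{-2}G=0$ is zero. This is local, so we may use the notation of \S\ref{sec:sheaves}. Call a perfect complex $A$ \emph{null} if $\RR\pi_*\RR\sHom(A,G)=0$. Then $\sO_Y$, $\sT_i(-1)$ and $\sT_i(-2)$ are null. Write $U(a,t)=\wedge^a\sU\otimes\sO(t)$. For $t=0,-1$ we have exact sequences
\begin{gather}
0\to\bigoplus_{j\ge0}U(i-2j,t)\to\bigoplus_{j\ge0}U(2m-i+2j,t)\to\sT_i(t-1)\to0,\label{eq:g1}\\
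0\to U(a,-1)\to\wedge^aV\otimes\sO(-1)\to U(a-1,0)\to0 .\label{eq:g2}
\end{gather}
We show by induction on $i\le m$ that $U(i,t)$ and $U(2m-i,t)$ are null for $t=0,-1$.

For $i=0$, \eqref{eq:g1} shows that $\sO(-1)$ and $\sO(-2)$ are null, which is the claim. Let $i>0$. By \eqref{eq:g2} for $a=i$ and $a=2m-i+1$, the bundles $U(i,-1)$ and $U(2m-i,0)$ are null. By \eqref{eq:g1}, so are $U(2m-i,-1)$ and $U(i,0)$.

Thus every $\wedge^a\sU$ is null. By \eqref{eq:dual}, this means that $\RR\pi_*(\wedge^a\sU\otimes G(1))=0$ for all $a$. Beilinson's resolution now gives $G=0$. \qed

\section{Projectivization formula}

Let $\sG$ be torsion-free of rank $r\ge1$ and satisfy \eqref{star}. For a connected component $Z_\alpha$ of $Z$, let $h_\alpha$ be the homological dimension of $\sG$ along $Z_\alpha$, which is constant by Thm.~\ref{thm:class}. Let $X_\alpha$ be the complement in $X$ of the other components. We define a category $\sD_\alpha$ as follows.
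\begin{itemize}
\item If $h_\alpha=1$, let $\sD_\alpha=D(\PP_{X_\alpha}(\sG^\vee[1]))$. The dual and the projectivization are derived, and the underlying classical scheme is $\PP_{X_\alpha}(\sExt^1(\sG,\sO))$.
\item If $h_\alpha\ge2$, then $\sG\simeq\sI\otimes\sL$, and we give $Z$ the scheme structure defined by $\sI$. Choose a surjection from a vector bundle onto $\sI$. Let $\sA_\alpha$ be the endomorphism algebra of its Koszul homology along $Z_\alpha$, and let $\sD_\alpha=D(Z_\alpha,\sA_\alpha)$.
\end{itemize}

\begin{theorem}[Projectivization formula]\label{thm:main}
In this situation there is a semiorthogonal decomposition
$$D(\PP(\sG))=\big\langle\{\,h_\alpha\text{ copies of }\sD_\alpha\,\}_\alpha,\ D(X)(1),\dots,D(X)(r)\big\rangle .$$
\end{theorem}

\begin{proof}
Suppose first that all $h_\alpha$ equal $1$. By Thm.~\ref{thm:class} this includes the case $r\ge2$. Locally $Y$ is the zero locus of a regular section of $\sO(1)^{\oplus s}$, so it coincides with the derived projectivization. Thm.~\ref{thm:J} gives the result.

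Now let $r=1$, so that $Y=\Bl_ZX$, and suppose that $Z$ is connected, with $h=h_\alpha\ge2$. If $h=2$, we are in case (II), and we tensor the decomposition of Thm.~\ref{thm:gor} by $\sO(1)$. If $h\ge3$, then $Z\subset X$ is a regular immersion of codimension $h+1$. Its Koszul homology is a nonzero vector bundle on $Z$, so $D(Z,\sA_\alpha)\simeq D(Z)$. We tensor the decomposition of Thm.~\ref{thm:O} by $\sO(1)$.

For general $Z$, blow up the disjoint subschemes $Z_\alpha$ one at a time. The intermediate schemes are integral, and each step is one of the cases above. Up to a line bundle from $X$, the bundle $\sO_Y(1)$ is the product of the tautological bundles of the steps. Substituting each decomposition into the next proves the theorem.
\end{proof}

\subsection{More examples}

\subsubsection{Noncommutative resolutions}

\begin{corollary}\label{cor:nccr}
In Thm.~\ref{thm:gor}, suppose that $X$ and $Y$ are regular. Then $Z$ is normal, and $\sA$ is a noncommutative crepant resolution of $Z$ in the sense of \cite{VdB}. That is, $\sH$ and $\sA$ are maximal Cohen--Macaulay on $Z$, and the stalks of $\sA$ have finite global dimension.
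\end{corollary}

\begin{proof}
We may assume that $X$ is local. The Cohen--Macaulay property follows from the Auslander--Buchsbaum formula. Let $M$ be the quotient of $\sA$ by its radical. Since $\Phi_0M$ is perfect,
$$\Ext^i_{\sA}(M,M)=\Ext^i_Y(\Phi_0M,\Phi_0M)=0\qquad\text{for }i\gg0.$$
As $\sA$ is finite over a noetherian local ring, it has finite global dimension. Outside $\Sigma$ it is Morita equivalent to $\sO_Z$, so $Z\setminus\Sigma$ is regular. Since $Z$ is Cohen--Macaulay and $\Sigma$ has codimension at least two in it, $Z$ is normal.
\end{proof}

This applies to the generic alternating matrix of odd size over any field, or over $\ZZ$. There $Y$ is the total space of $\wedge^2\sU$ over $\PP^{2m}$.

\subsubsection{Prym varieties}\label{sec:prym}
Let $\widetilde C\to C$ be a general connected \'etale double cover of a general complex curve $C$ of genus at least four, and let $d=\deg K_C$. Let $X\subset\Pic^d(\widetilde C)$ be the component of $\mathrm{Nm}^{-1}(K_C)$ on which $h^0$ is odd. The scheme of divisors
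$$Y=X\times_{\Pic^d(\widetilde C)}\Sym^d\widetilde C$$
is the projectivization of a sheaf $\sG$ with fibres $H^0(\widetilde C,L)^\vee$.

Mumford's description of $H^0(\widetilde C,L)$ as an intersection of two isotropic subspaces \cite{Mum,DP} presents $\sG$, \'etale locally, as the cokernel of an alternating matrix of odd size. By Welters \cite{Wel}, the locus $V^{2j}=\{h^0\ge2j+1\}\subset X$ has codimension at least $j(2j+1)$. So, by Thm.~\ref{thm:BE}, $\sG$ is a twist of a Gorenstein ideal with zero set $V^2$, and Thm.~\ref{thm:gor} applies:
$$D(Y)=\big\langle D(V^2,\sA),\ D(V^2,\sA),\ D(X)\big\rangle .$$
This is a Prym analogue of the formula for symmetric powers of curves in \cite{JL}. Orlov's formula does not apply once $V^4$ is nonempty.

\subsubsection{Failure without the lci condition}

\begin{proposition}\label{prop:counter}
Let $R=k[x,u,v,w]$ for a field $k$, let $X=\Spec R$, and let $\sI=(x,uv,uw,vw)$. Then $Y=\PP(\sI)$ is integral, and $\sI$ has homological dimension two at every point of its connected zero locus. However, there is no semiorthogonal decomposition
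$$D(Y)=\langle\sD,\sD',\sD''\rangle$$
with $R$-linear equivalences $\sD\simeq\sD'$ and $\sD''\simeq D(X)$.
\end{proposition}

\begin{proof}
The ideal defines a reduced curve, a union of three concurrent lines, so it is perfect of grade three. The elements $x$, $u(v-w)$, $v(u-w)$ form a regular sequence and define a reduced union of four lines. Followed by $uv$, they therefore form a $d$-sequence that generates $\sI$. By \cite{Hu80}, the symmetric algebra of $\sI$ is its Rees algebra, so $Y$ is integral.

Suppose that the decomposition exists. Consider the objects whose identity is killed by a power of $(x,u,v,w)$. The projection functors are $R$-linear, so they preserve this condition. In $D(Y)$ these are the complexes supported on the fibre $\PP^3$ over the origin. By d\'evissage their Grothendieck group is $\ZZ^4$. In $D(X)$ the corresponding group is $\ZZ$. The contributions of $\sD$ and $\sD'$ have the same rank $a$. So $4=2a+1$, which is absurd.
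\end{proof}

\end{document}
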